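\documentclass[aps,pra,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\imag}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle_T}

\begin{document}

\title{Optimal Spin-Orbit Coupling in Periodically Driven Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest spin-orbit coupling that on-site driving can induce in a spin-independent lattice with tunneling $J$. It is reached with a pulsed magnetic field gradient and a uniform radio-frequency field. For fast driving, the largest isotropic tunneling of a uniform SU(2) gauge field with Wilson-loop angle $\Phi$ on the square lattice is $J/\sqrt{1+\sin(\Phi/2)}$. At any driving frequency, the largest velocity of an isotropic Dirac or Weyl cone in $D$ dimensions is $2J/\sqrt{D}$, a factor $\sqrt{D}$ above alternating-gradient sequences. With additional lattice shaking we obtain a two-band Chern insulator with the gap $4(\sqrt2-1)J$, and prove that no fast on-site drive gives a larger one.
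\end{abstract}

\maketitle

Spin-orbit coupling (SOC) ties the spin of a particle to its momentum. On a lattice it appears as a spin rotation that accompanies each tunneling event. If the rotations along different axes do not commute, the bands can develop Dirac cones, Weyl nodes and topological gaps \cite{Hasan,Cooper}. The size of the spin-dependent tunneling sets the temperatures and time scales on which these features can be observed.

In quantum gases, SOC has been realized with Raman lasers in one \cite{Lin}, two \cite{Huang,Wu} and three \cite{Wang} dimensions. The accompanying photon scattering heats the gas, which motivates the search for schemes based on magnetic fields.

Struck, Simonet and Sengstock \cite{Struck} proposed to combine an oscillating field gradient with a radio-frequency (RF) coupling in a 1D lattice. Their drive reduces the tunneling, and their effective Hamiltonian is translation invariant only far from the zero of the field. Modulated gradients have since been used to create spin-dependent tunneling \cite{Jotzu15} and 1D SOC \cite{Luo,Shteynas}. For higher dimensions, the standard proposal alternates gradient pulses along the coordinate axes \cite{Anderson,Xu,Goldman}. Other proposals use slowly modulated drives \cite{Rackauskas,Burba}, magnetic lattices \cite{Yu} or spin-dependent superlattices \cite{Hauke,Grusdt}. Waveforms have been optimized within restricted families \cite{Verdeny}, and an obstruction to uniform tunneling is known for one class of Abelian schemes \cite{Creffield}. To our knowledge, it is not known how much SOC a drive can produce at all.

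Here we answer this question for arbitrary on-site drives. We first show that spatially uniform gradients and RF fields generate every time-reversal invariant SOC that any fast on-site drive can generate, and we solve the square lattice in closed form [Eq.~\eqref{eq:criterion}]. We then obtain the optimal Rashba and Weyl couplings [Eq.~\eqref{eq:fD}], a limit on the cone velocity that holds at every frequency [Eq.~\eqref{eq:cone}], and the largest gap of a two-band Chern insulator [Eq.~\eqref{eq:gap}]. Each bound comes with a pulse sequence that attains it in the limit of short pulses.

We consider two spin states on a hypercubic lattice in $D\le3$ dimensions, and set $\hbar$ and the lattice spacing to one. The Hamiltonian $H=H_{\rm Kin}+H_{\rm Drive}$ has two parts,
\begin{align}
H_{\rm Kin}&=-J\sum_{\mb s,\mu}\big(\hat{\mb A}^\dagger_{\mb s+\mb e_\mu}\hat{\mb A}_{\mb s}+{\rm h.c.}\big),\\
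H_{\rm Drive}&=\sum_{\mb s}\hat{\mb A}^\dagger_{\mb s}\,b_{\mb s}(t)\,\hat{\mb A}_{\mb s}.
\end{align}
The spinor $\hat{\mb A}_{\mb s}$ annihilates a boson or fermion on site $\mb s$, and $\mb e_\mu$ are the lattice vectors. In all upper bounds, $b_{\mb s}(t)=b_{\mb s}(t+T)$ is an arbitrary Hermitian $2\times2$ matrix, which may be chosen independently on every site. This includes inhomogeneous magnetic and RF fields, lattice shaking, and the resonant modulation of a tilted lattice. It excludes fields that couple different sites or orbitals directly, as in a Raman lattice.

The strong part of the drive is removed by a transformation $\hat{\mb A}_{\mb s}=P_{\mb s}(t)\hat{\mb C}_{\mb s}$ with $T$-periodic unitary matrices $P_{\mb s}$ \cite{Struck,Eckardt}. Any static gauge choice can be included in $P_{\mb s}$. Spin-independent on-site interactions are unchanged by this step. The new single-particle Hamiltonian $H'(t)$ contains the hopping matrices $P^\dagger_{\mb s+\mb e_\mu}P_{\mb s}$ and the residual on-site term $h_{\mb s}(t)=P_{\mb s}^\dagger b_{\mb s}P_{\mb s}-\imag P_{\mb s}^\dagger\dot P_{\mb s}$. We are interested in drives whose time averages
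\begin{equation}
F_\mu=\av{P^\dagger_{\mb s+\mb e_\mu}P_{\mb s}},\qquad h=\av{h_{\mb s}}
\label{eq:F}
\end{equation}
do not depend on the site. The effective Hamiltonian $H_{\rm eff}=\av{H'}$ then has the Bloch matrix
\begin{equation}
\mathcal H(\mb q)=h-J\sum_\mu\big(\ex^{-\imag q_\mu}F_\mu+\ex^{\imag q_\mu}F^\dagger_\mu\big).
\label{eq:Bloch}
\end{equation}

By a fast drive we mean one with $\eta=2DJT+\int_0^T\sup_{\mb s}\|h_{\mb s}\|\,dt\ll1$. The propagator of $H'$ obeys $U(t)=1-\imag\int_0^tH'U\,dt'$. Iterating once gives $\|U(T)-1+\imag H_{\rm eff}T\|\le\eta^2/2$, and the same estimate holds for $\ex^{-\imag H_{\rm eff}T}$. Hence
\begin{equation}
\|U(T)-\ex^{-\imag H_{\rm eff}T}\|\le\eta^2
\label{eq:error}
\end{equation}
for every system size and drive amplitude.

All limits on $F_\mu$ follow from one representation, a matrix version of Bochner's theorem. For a cube of $L^D$ sites, let $\tilde P(\mb p,t)=\sum_{\mb s}\ex^{\imag\mb p\cdot\mb s}P_{\mb s}(t)$, and define on the Brillouin zone
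\begin{equation}
dM(\mb p)=\av{\tilde P^\dagger\tilde P}\,\frac{d^Dp}{(2\pi L)^D}.
\end{equation}
This matrix-valued measure is positive. Counting the sites and bonds of the cube gives
\begin{equation}
\int dM=1,\qquad\int\ex^{\imag p_\mu}dM=(1-1/L)\,F_\mu .
\end{equation}
A positive measure with this normalization has the form $dM=(1+\mb m\cdot\sg)\,d\nu$, where $\nu$ is a probability measure, $|\mb m(\mb p)|\le1$, and $\sg$ are the Pauli matrices. Each $\mb m$ is in turn an average of two opposite unit vectors. There is therefore a probability distribution of wave vectors $\mb p$ and unit vectors $\mb n$, with expectation value $\E$, such that
\begin{equation}
F_\mu=\E\big[\ex^{\imag p_\mu}(1+\mb n\cdot\sg)\big]\quad\text{for all }\mu .
\label{eq:rep}
\end{equation}
We have let $L\to\infty$, which is allowed because the possible right-hand sides form a compact convex set.

Time-reversal invariant tunneling is described by
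\begin{equation}
F_\mu=a_\mu+\imag\,\mb v_\mu\cdot\sg,\qquad f_\mu^2=a_\mu^2+|\mb v_\mu|^2,
\end{equation}
with real $a_\mu$ and $\mb v_\mu$. This is an SU(2) rotation multiplied by the renormalization factor $f_\mu$. Comparison with Eq.~\eqref{eq:rep} gives $a_\mu=\E[\cos p_\mu]$ and $\mb v_\mu=\E[\mb n\sin p_\mu]$, that is,
\begin{equation}
F_\mu=\E\big[\exp(\imag p_\mu\,\mb n\cdot\sg)\big].
\label{eq:spirals}
\end{equation}
Whatever the drive, its result is thus a mixture of spin spirals with wave vector $\mb p$ and axis $\mb n$. A similar reduction is familiar from classical magnets \cite{Lyons}.

Conversely, every such mixture can be generated. Take
\begin{equation}
P_{\mb s}(t)=\exp[-\imag\,\mb p(t)\cdot\mb s\,\sigma_z]\,R(t),
\label{eq:frame}
\end{equation}
where the uniform spin rotation $R(t)$ changes only during windows in which $\mb p(t)=0$. Let $h(t)$ be a site-independent matrix that vanishes outside these windows. The drive
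\begin{equation}
b_{\mb s}(t)=\dot{\mb p}\cdot\mb s\,\sigma_z+\imag\dot RR^\dagger+R\,h(t)R^\dagger
\label{eq:drive}
\end{equation}
consists of a gradient of one field component, acting on states with opposite magnetic moments, and a uniform RF field with detuning. It gives
\begin{equation}
h_{\mb s}(t)=h(t),\qquad P^\dagger_{\mb s+\mb e_\mu}P_{\mb s}=\exp(\imag p_\mu\,\mb n\cdot\sg),
\end{equation}
with $\mb n\cdot\sg=R^\dagger\sigma_zR$. In each step of the sequence an RF pulse selects $\mb n$, a gradient pulse imprints $\mb p$, the atoms tunnel, and an opposite gradient pulse restores $\mb p=0$. The weights in Eq.~\eqref{eq:spirals} become fractions of the period, as in Hamiltonian simulation \cite{Bennett}. By Carath\'eodory's theorem, $4D+1$ steps always suffice.

Equation~\eqref{eq:spirals} therefore describes exactly the reachable hoppings, in the limit where the pulses are short compared to $T$. The Zeeman term $h$ can be chosen independently. Synchronizing RF pulses with the gradient was demonstrated in 1D in Ref.~\cite{Shteynas}. Here it makes $H'(t)$ exactly translation invariant at all times, for any pulse duration. The position of the field zero is irrelevant, since shifting it multiplies $P_{\mb s}$ by a uniform factor that equals one during the RF windows.

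On the square lattice the reachable set has a closed form. A pair $F_x,F_y$ with $f_x,f_y\le1$ can be generated if and only if
\begin{equation}
|\mb v_x\times\mb v_y|^2\le(1-f_x^2)(1-f_y^2).
\label{eq:criterion}
\end{equation}
Necessity follows from a covariance argument of the type used for joint measurements \cite{Janssens}. Let $Z_\mu=\exp(\imag p_\mu\mb n\cdot\sg)-F_\mu$. The two exponentials commute, so $\E\big([Z_x,Z_y]\big)=-[F_x,F_y]$. The operator norm of $a+\imag\mb v\cdot\sg$ is the Euclidean length of $(a,\mb v)$, so $\E\|Z_\mu\|^2=1-f_\mu^2$. Thus
\begin{equation}
2|\mb v_x\times\mb v_y|=\|[F_x,F_y]\|\le2\,\E\big(\|Z_x\|\,\|Z_y\|\big),
\end{equation}
and the Cauchy-Schwarz inequality gives Eq.~\eqref{eq:criterion}.

For sufficiency, write $a_\mu=\cos\kappa_\mu$ and $\mb v_\mu=\mb u_\mu\sin\kappa_\mu$ with $|\mb u_\mu|\le1$, choosing $\mb u_\mu=0$ if $\sin\kappa_\mu=0$. Since $1-f_\mu^2=(1-|\mb u_\mu|^2)\sin^2\kappa_\mu$, Eq.~\eqref{eq:criterion} becomes $S\le1+c^2$, where $S=|\mb u_x|^2+|\mb u_y|^2\le2$ and $c=\mb u_x\cdot\mb u_y$. Define unit vectors $\mb n_\pm$ and weights $\tau_\pm\ge0$ by
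\begin{equation}
\tau_\pm\mb n_\pm=(\mb u_x\pm\mb u_y)/2 .
\end{equation}
Then $(\tau_++\tau_-)^2=(S+\sqrt{S^2-4c^2})/2$, which is at most one precisely when $S\le1+c^2$. We spend the fraction $\tau_\pm$ of the period in the spiral with $\mb p=(\kappa_x,\pm\kappa_y)$ and axis $\mb n_\pm$. Any remaining time is shared equally between two spirals with $\mb p=(\kappa_x,\kappa_y)$ and opposite axes. The averages are $\cos\kappa_\mu=a_\mu$ and $(\tau_+\mb n_+\pm\tau_-\mb n_-)\sin\kappa_{x,y}=\mb v_{x,y}$, as required. The condition $\tau_++\tau_-\le1$ is Busch's criterion for the joint measurability of two spin observables \cite{Busch}, and the sequence mirrors the corresponding joint measurement.

Let now $F_\mu=fU_\mu$ with $U_\mu\in{\rm SU}(2)$. The Wilson loop $W=U_y^\dagger U_x^\dagger U_yU_x$ has eigenvalues $\ex^{\pm\imag\Phi}$ with $0\le\Phi\le\pi$, and $\|[U_x,U_y]\|=\|W-1\|=2\sin(\Phi/2)$. Equation~\eqref{eq:criterion} gives
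\begin{equation}
f_{\max}=\big[1+\sin(\Phi/2)\big]^{-1/2}.
\label{eq:Wilson}
\end{equation}
The optimum depends only on the Wilson loop and needs at most two spirals. Every uniform SU(2) field is therefore available with at least $71\%$ of the bare tunneling.

We next treat the isotropic couplings $F_\mu=f\ex^{\imag\alpha\sigma_\mu}$. Up to a spin rotation, these are the model of Ref.~\cite{Struck} for $D=1$, the Rashba model for $D=2$ and the Weyl model for $D=3$. From $f\cos\alpha=\E[\cos p_\mu]$ and $f\sin\alpha=\E[n_\mu\sin p_\mu]$ we obtain
\begin{equation}
f^2\sin^2\!\alpha\le\E[n_\mu^2]\,\E[\sin^2\!p_\mu]\le\E[n_\mu^2]\,(1-f^2\cos^2\!\alpha).
\end{equation}
Summing over $\mu$ yields
\begin{equation}
f\le f_D(\alpha)\equiv\big[1+(D-1)\sin^2\!\alpha\big]^{-1/2}.
\label{eq:fD}
\end{equation}

The bound is reached by pulsing along the lattice diagonals. Divide the period into $2^{D-1}$ equal steps, labeled by the sign vectors $\bm\epsilon\in\{\pm1\}^D$ with $\epsilon_x=1$, and set
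\begin{equation}
\mb p(t)=\kappa(t)\,\bm\epsilon,\qquad\mb n=\bm\epsilon/\sqrt D .
\label{eq:diagonal}
\end{equation}
The waveform $\kappa(t)$ is the same in every step. It is arbitrary, except that it vanishes during the RF windows. Let $z$ be the average of $\ex^{\imag\kappa(t)}$ over one step. Since $\epsilon_\mu\epsilon_\nu$ averages to $\delta_{\mu\nu}$,
\begin{equation}
F_\mu={\rm Re}\,z+\imag\,\frac{{\rm Im}\,z}{\sqrt D}\,\sigma_\mu .
\label{eq:Fz}
\end{equation}
Hence $\tan\alpha=\tan(\arg z)/\sqrt D$ and $f=|z|\,f_D(\alpha)$. Short pulses give $|z|\to1$ at any $\arg z$, which saturates Eq.~\eqref{eq:fD} for all $\alpha$. In 1D the tunneling is then not reduced at all. Pulses of finite length cost the factor $|z|$ but leave the form of $H_{\rm eff}$ intact. For example, the sinusoidal pulse of Ref.~\cite{Struck} can be used in any dimension, with $\kappa=K(1-\cos\omega_1t)$ during the pulse and $\kappa=0$ during the pause.

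For comparison, we transfer the alternating sequences of Refs.~\cite{Anderson,Xu} to the lattice. They act on one axis at a time, so that $F_\mu=(D-1+\ex^{\imag\kappa\sigma_\mu})/D$ even for ideal pulses. In 2D this gives $f=|\cos\alpha|$, which vanishes at $\alpha=\pi/2$, whereas $f_2(\pi/2)=1/\sqrt2$. In 3D it restricts the angle to $|\alpha|\le\pi/6$. The SOC strength $f\sin\alpha$ is at most $1/D$ for the alternating sequence, and it reaches $1/\sqrt D$ for the diagonal one.

The value $1/\sqrt D$ cannot be improved by leaving the high-frequency regime. Let $T$ be arbitrary, and let $U(t)$ now be the exact single-particle propagator of $H$. The drive commutes with the position operator $\hat x_\mu$. Therefore
\begin{equation}
U^\dagger(T)\hat x_\mu U(T)-\hat x_\mu=2J\!\int_0^T\!U^\dagger(t)\sin\hat p_\mu\,U(t)\,dt,
\label{eq:displacement}
\end{equation}
where $\hat{\mb p}$ is the bare quasimomentum. Suppose that $U(T)$ is spatially periodic in some gauge, with any unit cell, and that two quasi-energy bands touch at $\mb q_0$. In the Bloch representation the left-hand side equals $\imag U^\dagger\partial_{q_\mu}U$. It is continuous in $\mb q$, because a shift of $\mb q$ only changes phases in the bounded operator $H_{\rm Kin}$. Its projection on the two degenerate states has the form $T(c_\mu+\mb w_\mu\cdot\sg)$. By degenerate perturbation theory, the principal velocities $w_1,\dots,w_D$ of the cone are the singular values of the matrix with columns $\mb w_\mu$.

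Let the isometry $\Psi$ map $\mathbb C^2$ to two wave packets built from these states, and let $d\Pi(\mb p)$ be the spectral measure of $\hat{\mb p}$. The measure $\av{\Psi^\dagger U^\dagger(t)\,d\Pi\,U(t)\Psi}$ is positive and normalized, so it can be decomposed like $dM$ above. As the packets concentrate at $\mb q_0$, Eq.~\eqref{eq:displacement} gives $\mb w_\mu=2J\,\E[\mb n\sin p_\mu]$ for some distribution of $(\mb p,\mb n)$. The singular value decomposition supplies orthonormal vectors $\mb o_\mu$ with $\sum_jw_j=\sum_\mu\mb o_\mu\cdot\mb w_\mu$. Since $|\sum_\mu\mb o_\mu\sin p_\mu|\le\sqrt D$, we conclude that
\begin{equation}
w_1+\dots+w_D\le2J\sqrt D .
\label{eq:cone}
\end{equation}
An isotropic cone thus has a velocity of at most $2J/\sqrt D$.

The sequence \eqref{eq:diagonal} with $h(t)=0$ attains this limit at every frequency. At $\mb q=0$ its instantaneous Bloch matrix is proportional to the identity. To first order in $\mb q$, time ordering therefore plays no role, and the cone velocity is exactly $2J\,|{\rm Im}\,z|/\sqrt D$. Short pulses with $\kappa=\pi/2$ give equality in Eq.~\eqref{eq:cone}.

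We now return to fast drives on the square lattice and drop time-reversal invariance, so that $F_x$, $F_y$ and $h$ are unrestricted. Write the traceless part of $\mathcal H(\mb q)$ as $-2J\,\mb g(\mb q)\cdot\sg$. By Eqs.~\eqref{eq:Bloch} and \eqref{eq:rep},
\begin{equation}
\mb g(\mb q)=\mb g_0+\Gamma_x\,\xi(q_x)+\Gamma_y\,\xi(q_y),
\end{equation}
with a constant $\mb g_0$, the unit vectors $\xi(q)=(\cos q,\sin q)^{\rm T}$, and the real $3\times2$ matrices
\begin{equation}
\Gamma_\mu=\E\big[\mb n\,\xi(p_\mu)^{\rm T}\big].
\label{eq:Gamma}
\end{equation}
The direct gap is $\Delta=4J\delta$ with $\delta=\min|\mb g|$. Up to a sign, the Chern number is the degree of $\mb g/|\mb g|$. It is also the linking number of two ellipses at distance $\delta$ \cite{Linking}, so the problem resembles Gehring's problem on linked curves \cite{Cantarella}. We will show that a nonzero Chern number implies
\begin{equation}
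\Delta\le4(\sqrt2-1)\,J\approx1.66\,J .
\label{eq:gap}
\end{equation}

For $|\mb y|<\delta$, the map $\mb g-\mb y$ has the same nonzero degree as $\mb g$. It must therefore acquire a zero when $\xi(q_x)$ is allowed to range over the closed unit disk. Otherwise we could shrink $\xi(q_x)$ to the origin and obtain a map that depends on $q_y$ alone and has degree zero. The same holds with $x$ and $y$ exchanged. This observation has two consequences.

First, take $\mb y=0$. There are a point $\xi_0$ in the disk and a value of $q_y$ such that $\mb g=\Gamma_x[\xi(q_x)-\xi_0]$ for all $q_x$. Every line through $\xi_0$ meets the unit circle within distance one of $\xi_0$. Since $|\mb g|\ge\delta$, it follows that
\begin{equation}
|\Gamma_\mu\xi|\ge\delta\quad\text{for every unit vector }\xi,
\label{eq:first}
\end{equation}
for $\mu=x$ and, by symmetry, for $\mu=y$. In particular, the range of each $\Gamma_\mu$ is a plane.

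Second, the sum of the two filled ellipses contains an open ball of radius $\delta$, so its width is at least $2\delta$ in every direction. The two planes are therefore distinct. Let $\theta\in(0,\pi/2]$ be the angle between them and $\bm\ell$ a unit vector along their intersection. Let $\mb t_\mu\perp\bm\ell$ be a unit vector in the range of $\Gamma_\mu$, with signs such that $\mb t_x\cdot\mb t_y=\cos\theta$. Only one ellipse contributes to the width along the normal of the other, which gives
\begin{equation}
|\Gamma_\mu^{\rm T}\mb t_\mu|\,\sin\theta\ge\delta .
\label{eq:second}
\end{equation}

Now choose orthonormal bases $(\xi'_\mu,\xi''_\mu)$ of $\mathbb R^2$, with $\xi''_\mu$ pointing along $\Gamma_\mu^{\rm T}\mb t_\mu$. Then $\Gamma_\mu\xi'_\mu$ is orthogonal to $\mb t_\mu$ and hence parallel to $\bm\ell$. Choose also orthonormal vectors $\mb o_x,\mb o_y\perp\bm\ell$ that have the same bisector as $\mb t_x,\mb t_y$, so that
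\begin{equation}
\mb o_\mu\cdot\mb t_\mu=\cos(\pi/4-\theta/2)\ge\sin\theta .
\end{equation}
For a suitable sign of $\xi'_\mu$, Eqs.~\eqref{eq:first} and \eqref{eq:second} become
\begin{equation}
\bm\ell\cdot\Gamma_\mu\xi'_\mu\ge\delta,\qquad\mb o_\mu\cdot\Gamma_\mu\xi''_\mu\ge\delta .
\end{equation}
We add these four inequalities, with weight $1/2$ for the first pair and $1/\sqrt2$ for the second, and insert Eq.~\eqref{eq:Gamma}. With $X_\mu=\xi'_\mu\cdot\xi(p_\mu)$ and $Y_\mu=\xi''_\mu\cdot\xi(p_\mu)$, the result is
\begin{equation}
(1+\sqrt2)\,\delta\le\E\Big[\mb n\cdot\Big(\frac{X_x+X_y}{2}\,\bm\ell+\frac{Y_x\mb o_x+Y_y\mb o_y}{\sqrt2}\Big)\Big].
\end{equation}
The vector in parentheses has the squared length $(X_x+X_y)^2/4+(Y_x^2+Y_y^2)/2$. This is at most one, because $X_\mu^2+Y_\mu^2=1$. Hence $\delta\le\sqrt2-1$, which proves Eq.~\eqref{eq:gap}.

To attain the bound, we add a third step to the two diagonal spirals \eqref{eq:diagonal}. In this step the gradient is accompanied by lattice shaking, so that only one spin state feels a force:
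\begin{equation}
b_{\mb s}(t)=\dot\kappa'(t)\,(s_x+s_y)\,(1-\sigma_z)/2 .
\end{equation}
With $R=1$, both hopping matrices are then ${\rm diag}(1,\ex^{\imag\kappa'})$. The waveform $\kappa'(t)$ starts and ends at zero. We follow it by its negative, which makes the average $z'$ of $\ex^{\imag\kappa'}$ over the step real. The spirals, with ${\rm Im}\,z>0$, receive the fraction $\sqrt2\,\delta/{\rm Im}\,z$ of the period, and the third step receives $2\delta/(1-z')$. These fractions add up to one for
\begin{equation}
\delta=\Big[\frac{\sqrt2}{{\rm Im}\,z}+\frac{2}{1-z'}\Big]^{-1}.
\label{eq:delta}
\end{equation}
The traceless part of $F_\mu$ is then $\delta(\sigma_z+\imag\sigma_\mu)$. Choosing $h=2J\delta\,\sigma_z$, we obtain the Qi-Wu-Zhang model \cite{QWZ},
\begin{equation}
\mb g=\delta\,(\sin q_x,\ \sin q_y,\ \cos q_x+\cos q_y-1).
\end{equation}
The vector $\mb g$ points along $+z$ only at $\mb q=0$, where the map is regular, so the Chern number is $\pm1$. Moreover,
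\begin{equation}
|\mb g|^2=\delta^2\big[1+2(1-\cos q_x)(1-\cos q_y)\big],
\end{equation}
so the direct gap is $4J\delta$. For short pulses with $\kappa=\pi/2$ and $\kappa'=\pm\pi$ we have $z\to\imag$ and $z'\to-1$. Then $\delta\to\sqrt2-1$, the scalar part of the dispersion vanishes, and Eq.~\eqref{eq:gap} is saturated by a global gap. By Eq.~\eqref{eq:error}, the exact quasi-energy gap differs from this value by $O(J^2T)$. The gap thus stays of order $J$ as $\omega=2\pi/T$ grows, whereas the Haldane gap of a circularly shaken lattice \cite{Jotzu14} scales as $J^2/\omega$.

For an estimate of the required fields we use the parameters of Ref.~\cite{Struck}, namely magnetic moments $\pm\mu_{\rm B}/2$ and a lattice spacing of $0.5\,\mu$m. A gradient of $1\,$G/cm then produces an offset of $35\,$Hz between neighboring sites. Imprinting $\kappa=\pi/2$ in $0.1\,$ms takes $71\,$G/cm along each axis. For the 2D sequence with $T=1.6\,$ms, the four linear ramps of $\kappa$ occupy a quarter of the period. Neglecting the RF windows, we find $z=0.16+0.91\,\imag$ and $f\sin\alpha=0.64$. This already exceeds the value $0.5$ of the alternating sequence with ideal pulses. If linear ramps occupy a quarter of each step of the Chern sequence, then $z'=-3/4$, and Eq.~\eqref{eq:delta} gives a direct gap of $1.48\,J$.

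These results hold within the single-band model. The ramps must be smooth on the time scale set by the gap to higher bands, and $\omega$ must also exceed the interaction energy \cite{Sun}. We have not analyzed the residual heating or the effect of field noise. Equation~\eqref{eq:cone} holds at all frequencies, while Eqs.~\eqref{eq:criterion}, \eqref{eq:fD} and \eqref{eq:gap} concern the translation-invariant two-band Hamiltonian \eqref{eq:Bloch}. Whether slow drives or larger unit cells allow a larger topological gap remains open.

In conclusion, we have characterized the time-reversal invariant SOC that fast on-site driving can create, and have shown that a uniform gradient and a uniform RF field reach all of it. The resulting sequences extend the proposal of Ref.~\cite{Struck} to non-Abelian couplings in two and three dimensions, with exact translation invariance and optimal tunneling. They produce the fastest isotropic Dirac and Weyl cones and, together with lattice shaking, the largest two-band Chern gap available from a fast drive. Site-resolved control cannot improve these values. Since the sequences need no near-resonant light and preserve spin-independent Hubbard interactions, they are a natural starting point for the study of correlated gases with strong SOC.

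\end{document}
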